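\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\NN}{\mathbf N}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\E}{\mathcal E}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ax}{\langle\alpha,\x\rangle}
\newcommand{\cV}[1]{\ensuremath{(\mathrm V_{#1})}}
\newcommand{\cR}[1]{\ensuremath{(\mathrm R_{#1})}}
\newcommand{\cT}[1]{\ensuremath{(\mathrm T_{#1})}}
\newcommand{\LZ}{\Lambda^{\beta}_{\mathcal L,k}}
\newcommand{\LS}{\widetilde\Lambda^{\beta/2}_{\mathcal L,k}}

\begin{document}

\title[Dunkl--Schr\"odinger Lipschitz spaces of all orders]{On Lipschitz Spaces of All Orders and Sharp Conditions on the Potential in Dunkl--Schr\"odinger Analysis}
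\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{primary: 42B35, 35J10; secondary: 33C52, 47D06, 46E35}
\keywords{Dunkl Laplacian, Schr\"odinger operators, critical radius, Zygmund classes.}

\begin{abstract}
Let $\mathcal L=-\Delta_k+V$ be a Dunkl--Schr\"odinger operator with $V\ge0$. For every $\beta>0$ we determine exactly when the Lipschitz space of order $\beta$ defined by the heat semigroup of $\mathcal L$ equals the Zygmund class weighted by the critical radius. We assume only that the critical radius varies slowly, which covers all potentials in ${\rm RH}^q(dw)$, $q>\max(1,\NN/2)$. Equality holds if and only if $V$ has smoothness $\beta-2$ at the critical scale and the critical radii at reflected points satisfy an explicit inequality. The second condition is automatic for $\beta\le2$, but not beyond: for $V=x_1^2$ and the reflection interchanging the coordinates of $\mathbb R^2$, the spaces coincide precisely for $\beta\le4$. For the class ${\rm RH}^q(dw)$ we obtain the range $0<\beta\le2-\NN/q$, including the open case $\beta=1$, and show that it is optimal.
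\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the state of the art}
The smoothness of a function can be measured by finite differences or by the heat flow. Put $\delta_\z f(\x)=f(\x+\z)-f(\x)$, and for $\beta>0$ let $n=n(\beta)=\lfloor\beta/2\rfloor+1$. By the work of Taibleson \cite{Taibleson}, either of the conditions
\[
\sup_{\z\ne0}\|\z\|^{-\beta}\|\delta_\z^{2n}f\|_\infty<\infty,\qquad
\sup_{t>0}t^{n-\beta/2}\|\partial_t^ne^{t\Delta}f\|_\infty<\infty
\]
singles out the Lipschitz--Zygmund space $\Lambda^\beta(\RN)$ among bounded functions. Dziuba\'nski and Hejna \cite{DzHL} proved that this remains true for all $\beta>0$ when $\Delta$ is replaced by the Dunkl Laplacian $\Delta_k$ of \cite{Dunkl}.

A potential $V\ge0$ brings in a length scale, the critical radius $\rho=1/m$ of Fefferman and Shen (see \cite{Shen}), and boundedness of $f$ is replaced by $fm^\beta\in L^\infty$. For $-\Delta+V$ on $\RN$, $N\geq3$, with $V\in{\rm RH}^q$, $q>N/2$, De Le\'on-Contreras and Torrea \cite{DT} showed that differences and the semigroup define the same space when $0<\beta\le2-N/q$. A version for the Heisenberg group is in \cite{HHH}, and spaces of higher order for the Hermite operator are studied in \cite{ST,DT2}.

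Two papers of Hejna-\L y\.zwa are the closest to ours. In \cite[Theorem 1.3]{HL1} the equality is proved for $\mathcal L=-\Delta_k+V$ under the assumptions
\[
V\in{\rm RH}^q(dw),\qquad q>\max(1,\NN/2),\qquad 0<\beta<2-\NN/q,\qquad\beta\ne1,
\]
where $dw$ is the Dunkl measure and $\NN$ its homogeneous dimension. The case $\beta=1$ is left open there. In \cite{HL2} the problem is solved for $-d^2/dx^2+V$ on the line and $0<\beta<2$. Equality always holds for $\beta\le1$, and for $1<\beta<2$ it is equivalent to a Morrey condition on $V$. These results lead to two questions.
\begin{itemize}
\item \textit{In arbitrary dimension, for which potentials and which $\beta>0$ do the two spaces coincide?}
\item \textit{Do the reflections ever impose a restriction of their own?}
\end{itemize}

\subsection{Main results}
Let $0\le V\in L^1_{\rm loc}(dw)$, and let $K_t$ be the heat semigroup of $\mathcal L$ (see Section \ref{sec:prelim} for the notation). We write $\av_Bg=w(B)^{-1}\int_Bg\,dw$ and
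\[
\Phi(\x,r)=r^2\av_{B(\x,r)}V,\qquad \rho(\x)=\frac1{m(\x)}=\sup\{r>0:\Phi(\x,r)\le1\}.
\]
We call $V$ \emph{admissible} if $0<\rho<\infty$ everywhere and, for some $C_0\ge1$,
\begin{equation}\label{eq:adm}
\rho(\y)\le C_0\big(\rho(\x)+\|\x-\y\|\big),\qquad\x,\y\in\RN.
\end{equation}
Recall that $V\in{\rm RH}^q(dw)$ means $(\av_BV^q)^{1/q}\le C\av_BV$ for all balls $B$. Every nonzero potential in this class with $q>\max(1,\NN/2)$ is admissible. If $\NN<2$, every nonzero potential is admissible (see Section \ref{sec:m}).

\begin{definition}
For $\beta>0$ and $n=n(\beta)$ put
\[
M_\beta(f)=\|fm^\beta\|_\infty,\quad
Z_\beta(f)=\sup_{\z\ne0}\frac{\|\delta_\z^{2n}f\|_\infty}{\|\z\|^\beta},\quad
S_\beta(f)=\sup_{t>0}t^{n-\beta/2}\|\partial_t^nK_tf\|_\infty .
\]
The spaces $\LZ$ and $\LS$ are defined by the norms $M_\beta+Z_\beta$ and $M_\beta+S_\beta$, respectively.
\end{definition}

These are the spaces of \cite{HL1}, where the first one is considered for $\beta<2$. In the next definition, an \emph{atom} on $B=B(\x,r)$ is a function $\psi\in C_c^\infty(B)$ with $\|\nabla^2\psi\|_\infty\le r^{-2}$ and $\int\psi\,dw=0$, and $\Lambda^s(U)$ is the classical Zygmund space on $U=B(0,1)$.

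\begin{definition}
The potential satisfies \cV{\beta} if there are $C>0$ and $0<c\le1$ such that, for all $\x\in\RN$, all $0<r\le c\rho(\x)$ and all atoms $\psi$ on $B(\x,r)$,
\begin{align*}
\Phi(\x,r)&\le C(r\,m(\x))^\beta&&\text{if }0<\beta<2,\\
|\av_{B(\x,r)}(V\psi)|&\le Cm(\x)^2&&\text{if }\beta=2,\\
\|V(\x+c\rho(\x)\,\cdot\,)\|_{\Lambda^{\beta-2}(U)}&\le Cm(\x)^2&&\text{if }\beta>2.
\end{align*}
It satisfies \cR{\beta} if there is $C>0$ such that, for all $\x\in\RN$ and all roots $\alpha$ with $k(\alpha)>0$,
\[
\Big(\frac{m(\x)}{m(\sigma_\alpha\x)}\Big)^\beta\le C\big(1+m(\x)|\ax|\big)^2 .
\]
\end{definition}

In all three cases \cV{\beta} says that $V$ has smoothness $\beta-2$ at the critical scale. Our main result answers both questions.

\begin{theorem}\label{thm:main}
Let $V$ be admissible and let $\beta>0$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\LZ=\LS$, with equivalent norms;
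\item $S_\beta(f)\le C\|f\|_{\LZ}$ for all $f\in C_c^\infty(\RN)$;
\item $V$ satisfies \cV{\beta} and \cR{\beta}.
\end{enumerate}
Condition \cR{\beta} holds automatically if $\beta\le2$, if $k\equiv0$, or if $V$ is $G$-invariant.
\end{theorem}

As soon as $0<\rho<\infty$, condition \cV{\beta} implies \eqref{eq:adm}. Thus \eqref{eq:adm} is a real hypothesis only for the necessity of (c), which we do not study without it. For $N=1$, $k\equiv0$ and $\beta<2$ we recover the characterization in \cite{HL2}. The Morrey form of \cV{\beta}, and the use of cutoff functions to prove its necessity, appear in that paper.

For reverse H\"older potentials and $\beta<2$ more can be said. Part (a) below is a Dunkl analogue of a result of \cite{DT}, and it requires no invariance of $V$.

\begin{theorem}\label{thm:RH}
Let $0\not\equiv V\in{\rm RH}^q(dw)$, $\max(1,\NN/2)<q<\infty$, and let $0<\beta<2$.
\begin{enumerate}[\rm(a)]
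\item If $(1+\|\cdot\|)^{-\beta}f\in L^\infty$, then $M_\beta(f)\le CS_\beta(f)$. In particular, $S_\beta$ alone is an equivalent norm on $\LS$.
\item If \cV{\beta} fails, then neither of the spaces $\LZ$, $\LS$ contains the other.
\end{enumerate}
\end{theorem}

Let $\mathcal I(V)$ be the set of all $\beta>0$ for which $\LZ=\LS$.

\begin{corollary}\label{cor:ex}
\begin{enumerate}[\rm(a)]
\item Let $\max(1,\NN/2)<q<\infty$. The intersection of the sets $\mathcal I(V)$ over all nonzero $V\in{\rm RH}^q(dw)$ is $(0,2-\NN/q]$.
\item If $V(\x)=\log(e+1/\|\x\|)$, then $\mathcal I(V)=(0,2]$.
\item If $V\ge0$ is a nonzero polynomial, and either $V$ is $G$-invariant or $k\equiv0$, then $\mathcal I(V)=(0,\infty)$.
\item If $N=2$, $R=\{\pm(e_1-e_2)\}$, $k>0$, and $V(\x)=x_1^{2\ell}$ with an integer $\ell\ge1$, then $\mathcal I(V)=(0,2+2/\ell]$.
\end{enumerate}
\end{corollary}

Parts (c) and (d) show that the independence of the reflection group found in \cite{DzHL,HL1} can fail for any $\beta>2$, even for polynomial potentials.

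As in \cite{DT,HL1}, we compare $\mathcal L$ with the free operator. We do so through resolvents, whose positivity makes weighted estimates simple. The case $\beta=2$ needs a second order perturbation formula, and larger $\beta$ are reached by induction in steps of two. Condition \cR{\beta} arises because $\Delta_k$ copies a bump at $\sigma_\alpha\x$ to the point $\x$, where the critical radius may be much smaller.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:m} deals with the function $m$. The free semigroup is studied in Section \ref{sec:free} and the potential terms in Section \ref{sec:pot}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the remaining results in Section \ref{sec:RH}.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions, points and scales involved, and $A\sim B$ if also $B\lesssim A$. Pointwise inequalities hold almost everywhere. A parameter chosen comparable to a function of $\x$ is always taken from a fixed countable set.

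\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions of the Dunkl theory}
Let $R\subset\RN$ be a root system with $\|\alpha\|^2=2$ for $\alpha\in R$. Let $G$ be the group generated by the reflections $\sigma_\alpha\x=\x-\ax\alpha$, and let $k\ge0$ be a $G$-invariant function on $R$. Put
\[
dw(\x)=\prod_{\alpha\in R}|\ax|^{k(\alpha)}d\x,\qquad\NN=N+\sum_{\alpha\in R}k(\alpha),\qquad d(\x,\y)=\min_{\sigma\in G}\|\sigma\x-\y\|.
\]
The measure is doubling: $w(B(\x,r'))\lesssim(r'/r)^{\NN}w(B(\x,r))$ for $r\le r'$. The Dunkl Laplacian is the sum of the squares of the Dunkl operators $T_1,\dots,T_N$. It equals $\Delta_k=\Delta+\sum_{\alpha\in R}k(\alpha)D_\alpha$, where
\begin{equation}\label{eq:Da}
D_\alpha f(\x)=\frac{\partial_\alpha f(\x)}{\ax}-\frac{f(\x)-f(\sigma_\alpha\x)}{\ax^2}=\int_0^1(1-\tau)(\partial_\alpha^2f)(A_\tau\x)\,d\tau
\end{equation}
and $A_\tau\x=\x-\tau\ax\alpha$. The second equality is Taylor's formula. Since $\|A_\tau\|\le1$, it gives
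\begin{equation}\label{eq:powers}
\|\Delta_k^jf\|_\infty\lesssim\|\nabla^{2j}f\|_\infty .
\end{equation}

\subsection{Dunkl heat semigroup}
The kernel $h_t$ of $H_t=e^{t\Delta_k}$ is positive and symmetric, and $H_t1=1$. Let $\mathcal G_t(\x,\y)=e^{-d(\x,\y)^2/t}/\max\{w(B(\x,\sqrt t)),w(B(\y,\sqrt t))\}$. Then
\begin{equation}\label{eq:heat}
\frac{e^{-C\|\x-\y\|^2/t}}{w(B(\x,\sqrt t))}\lesssim h_t(\x,\y)\lesssim\Big(1+\frac{\|\x-\y\|}{\sqrt t}\Big)^{-2}\mathcal G_{Ct}(\x,\y);
\end{equation}
see \cite[Section 4]{ADzH} and \cite[Theorem 3.1]{DzH1}. By R\"osler's formula \cite{Rosler}, $h_t(\x,\y)$ is a constant multiple of
\[
t^{-\NN/2}\int\exp\Big(-\frac{\|\x-\xi\|^2+\|\y\|^2-\|\xi\|^2}{4t}\Big)d\mu_\y(\xi),
\]
where $\mu_\y$ is a probability measure on $\{\|\xi\|\le\|\y\|\}$. Differentiating under the integral, as in \cite{ADzH}, we get
\begin{equation}\label{eq:der}
|\partial_t^j\nabla_\x^lh_t(\x,\y)|\lesssim t^{-j-l/2}h_{2t}(\x,\y).
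\end{equation}
Suppose that $W\ge0$ has average at most $A$ on every ball of radius $r$. By doubling, its averages on balls of radius $\gtrsim r$ are $\lesssim A$. Summing \eqref{eq:heat} over the orbits of the balls $B(\x,2^j\sqrt t)$ therefore gives
\begin{equation}\label{eq:avg}
\int h_t(\x,\y)\Big(1+\frac{\|\x-\y\|}{\sqrt t}\Big)^2W(\y)\,dw(\y)\lesssim A\qquad\text{for }t\gtrsim r^2.
\end{equation}

\subsection{Dunkl--Schr\"odinger semigroup and resolvents}
The semigroup $K_t$ on $L^2(dw)$ is the one associated with the closed form $\sum_j\|T_jf\|_2^2+\|V^{1/2}f\|_2^2$. Its kernel is symmetric and satisfies
\begin{equation}\label{eq:kt}
0\le k_t\le h_t,\qquad|\partial_t^jk_t|\lesssim t^{-j}\mathcal G_{C_jt}.
\end{equation}
For the first bound see \cite{AH,DzH2}. The second is \cite[Theorem 1.9]{HL1}. Its proof uses only self-adjointness and the first bound, so it applies to all $0\le V\in L^1_{\rm loc}(dw)$.

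Let $\E=L^1(\omega\,dw)$ with $\omega(\x)=(1+\|\x\|)^{-p}$. We fix $p$ so large that the functions of polynomial growth occurring below belong to $\E$. We have $1+\|\y\|\le(1+\|\x\|)(1+d(\x,\y))$. Hence, by \eqref{eq:kt}, the operators $t^j\partial_t^jK_t$ have norm $\lesssim(1+t)^{p/2}$ on $\E$ and norm $\lesssim1$ on $L^\infty$. As $L^2(dw)$ embeds densely in $\E$, the semigroup $K_t$ is strongly continuous on $\E$, and it is smooth for $t>0$. From now on $-L$ denotes its generator in $\E$, and
\[
J_t=(I+tL)^{-1}=\int_0^\infty e^{-s}K_{ts}\,ds,\qquad Q_t=I-J_t=tLJ_t .
\]
For $V=0$ we write $L_0$, $J_t^0$, $Q_t^0$, $S^0_\beta$. If $f\in C^2$ and its derivatives of order at most two grow polynomially, then cutting off and using \eqref{eq:Da} shows that $L_0f=-\Delta_kf$. The lower bound in \eqref{eq:heat} gives, for $W\ge0$,
\begin{equation}\label{eq:lower}
J_t^0W\gtrsim\av_{B(\x,\sqrt t)}W\quad\text{on }B(\x,\sqrt t).
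\end{equation}

The next lemma is a form of Kato's $L^1$ theory \cite{Kato}.

\begin{lemma}\label{lem:pert}
If $F\ge0$ is measurable, or $F\in\E$, then
\begin{equation}\label{eq:pert}
J_t^0F=J_tF+tJ_t^0(VJ_tF)=J_tF+tJ_t(VJ_t^0F).
\end{equation}
In particular, $tJ_tV\le1$. Moreover, $\mathcal D(L)=\{f\in\mathcal D(L_0):Vf\in\E\}$ and $L=L_0+V$.
\end{lemma}

\begin{proof}
Let $0\le F\in C_c^\infty$. Then $0\le u=J_tF\in L^1(dw)\cap L^\infty$ and
\[
\int u(\phi-t\Delta_k\phi)\,dw+t\int Vu\phi\,dw=\int F\phi\,dw,\qquad\phi\in C_c^\infty .
\]
Taking cutoff functions $\phi$ which increase to $1$, we see that $Vu\in L^1(dw)$. So the equation extends to Schwartz functions $\phi$. Since $J_t^0$ preserves the Schwartz class, we may replace $\phi$ by $J_t^0\phi$, which gives the first equality in \eqref{eq:pert}. It is an identity between nonnegative kernels, so it holds for all the stated $F$. The second equality is its transpose. With $F=1$ it gives $tJ_tV\le1$.

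If $f=J_1F$ with $F\in\E$, then $J_1^0(V|f|)\le J_1^0|F|\in\E$. By \eqref{eq:lower}, $J_1^0\omega\gtrsim\omega$. Hence $Vf\in\E$, and $f=J_1^0(F-Vf)$. Conversely, if $f=J_1^0F$ and $Vf\in\E$, then $f=J_1(F+Vf)$.
\end{proof}

Descriptions of smoothness by resolvents are classical; see \cite{Komatsu}. We need the following version, which applies also to $V=0$.

\begin{lemma}\label{lem:res}
Let $f\in\E$, $\beta>0$ and $n=n(\beta)$. Then
\begin{equation}\label{eq:res}
S_\beta(f)\sim\sup_{t>0}t^{-\beta/2}\|Q_t^nf\|_\infty .
\end{equation}
If $\beta>2$ and $S_\beta(f)<\infty$, then $f\in\mathcal D(L)$ and, for $0\le t\le T$ (with $J_0=I$),
\begin{equation}\label{eq:taylor}
\Big\|LJ_tf-\frac1T\sum_{j=1}^{n-1}\Big(1-\frac tT\Big)^{j-1}Q_T^jf\Big\|_\infty\lesssim S_\beta(f)\,T^{\beta/2-1}.
\end{equation}
\end{lemma}

\begin{proof}
The two inequalities in \eqref{eq:res} follow from the identities
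\[
(tL)^nK_tf=(I+tL)^nK_tQ_t^nf,\qquad Q_t^nK_\varepsilon f=\frac{t^n}{(n-1)!}\int_0^\infty s^{n-1}e^{-s}L^nK_{ts+\varepsilon}f\,ds,
\]
on letting $\varepsilon\to0$ in the second. Next, the $\E$-valued function $F(t)=LJ_tf=t^{-1}Q_tf$ satisfies
\begin{equation}\label{eq:Fder}
F^{(j)}(t)=(-1)^jj!\,t^{-j-1}Q_t^{j+1}f .
\end{equation}
So the expression in \eqref{eq:taylor} is the remainder in the Taylor expansion of $F$ of order $n-2$ at $T$. By \eqref{eq:res} it is at most $CS_\beta(f)\int_t^T(u-t)^{n-2}u^{\beta/2-n}du\lesssim S_\beta(f)T^{\beta/2-1}$. By dominated convergence in the remainder, $F(t)$ converges in $\E$ as $t\to0$. Since $J_tf\to f$ and $L$ is closed, $f\in\mathcal D(L)$ and the limit is $Lf$.
\end{proof}

\section{The auxiliary function $m(\x)$ and the conditions on the potential}\label{sec:m}

Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$. Let $\chi_{\x,r}$ be the multiple of $\chi((\cdot-\x)/r)$ with $\int\chi_{\x,r}\,dw=1$. If $0<\rho(\x)<\infty$, then continuity of $\Phi(\x,\cdot)$ gives
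\begin{equation}\label{eq:one}
\Phi(\x,\rho(\x))=1.
\end{equation}

\begin{lemma}\label{lem:mono}
Let $0<\rho<\infty$ and $0<\gamma<\beta$. Then \cV{\beta} implies \cV{\gamma} and \eqref{eq:adm}, and \cR{\beta} implies \cR{\gamma}. Moreover, \eqref{eq:adm} implies \cR{2}.
\end{lemma}

\begin{proof}
The assertions on \cR{\beta} are immediate, since $\|\x-\sigma_\alpha\x\|=\sqrt2|\ax|$. So is the monotonicity of \cV{\beta} within $(0,2)$ and within $(2,\infty)$. If $\beta>2$, then \cV{\beta} gives $V\lesssim m(\x)^2$ on $B(\x,c\rho(\x))$, hence \cV{2}. Assume \cV{2}. The function $w(B(\x,r))(\chi_{\x,r}-\chi_{\x,r/2})$ is a bounded multiple of an atom. Telescoping from $r=c\rho(\x)$ and using \eqref{eq:one}, we get
\[
\Phi(\x,r)\lesssim(rm(\x))^2\log\frac e{rm(\x)},\qquad r\le c\rho(\x).
\]
This gives \cV{\gamma} for all $\gamma<2$.

Finally, assume \cV{\gamma} with $\gamma<2$. If $\varepsilon$ is a small constant and $\|\x-\y\|\le\varepsilon\rho(\y)$, then
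$\Phi(\x,\varepsilon\rho(\y))\le C\Phi(\y,2\varepsilon\rho(\y))\le C'\varepsilon^\gamma\le1$.
So $\rho(\x)\ge\varepsilon\rho(\y)$, and \eqref{eq:adm} holds with $C_0=1/\varepsilon$.
\end{proof}

If $0\not\equiv V\in{\rm RH}^q(dw)$ with $\max(1,\NN/2)<q<\infty$, then H\"older's inequality gives
\begin{equation}\label{eq:RHscale}
\Phi(\x,r)\lesssim(r/r')^{2-\NN/q}\Phi(\x,r'),\qquad r\le r'.
\end{equation}
Hence $0<\rho<\infty$, condition \cV{2-\NN/q} holds, and $V$ is admissible. If $\NN<2$, the same argument with $q=1$ applies to every nonzero potential.

From now on $V$ is admissible. Put $c_0=1/(2C_0)$ and $\rho_r=\rho+r$ for $r\ge0$. The function $\rho_r$ also satisfies \eqref{eq:adm}, so
\begin{equation}\label{eq:slow}
\rho_r(\y)\sim\rho_r(\x)\qquad\text{if }\|\x-\y\|\le c_0\rho_r(\x)\text{ or }\|\x-\y\|\lesssim r.
\end{equation}
If \cR{a} holds and $k(\alpha)>0$, then
\begin{equation}\label{eq:refl}
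\rho_r(\sigma_\alpha\x)^a\lesssim\ax^2\rho_r(\x)^{a-2}\qquad\text{whenever }|\ax|\gtrsim\rho_r(\x).
\end{equation}
For $a\le2$ this follows from \eqref{eq:adm}, and for $a>2$ from \cR{a} and $r\le\rho_r(\x)$.

Our test functions will be
\[
\varphi_\x(\y)=\chi\Big(\frac{2(\y-\x)}{c_0\rho(\x)}\Big).
\]
They equal $1$ on $B_\x:=B(\x,c_0\rho(\x)/4)$, and $\|\varphi_\x\|_{\LZ}\lesssim m(\x)^\beta$ by \eqref{eq:slow} and scaling.

\section{Weighted Lipschitz spaces and the Dunkl heat semigroup}\label{sec:free}

\subsection{Basic properties}
The norm of $\Lambda^s(U)$, $s>0$, is $\|g\|_{L^\infty(U)}+\sup\|\z\|^{-s}|\delta_\z^lg(\x)|$, where $l>s$ is an integer and $\x,\x+l\z\in U$. We use the following classical facts (see \cite{Triebel}). Different $l$ give equivalent norms. The spaces decrease as $s$ grows, and they are algebras of continuous functions. For $s>1$, differentiation maps $\Lambda^s(U)$ into $\Lambda^{s-1}(U)$.

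For $s>0$ and $a\in\mathbb R$ define
\[
\|f\|_{s,a}=\sup_{\x}\,m(\x)^a\|f(\x+c\rho(\x)\,\cdot\,)\|_{\Lambda^s(U)} .
\]
By \eqref{eq:slow}, all $c\in(0,c_0]$ give equivalent norms, $M_a(f)\lesssim\|f\|_{s',a}\lesssim\|f\|_{s,a}$ for $s'\le s$, and
\begin{equation}\label{eq:alg}
\|fg\|_{s,a+b}\lesssim\|f\|_{s,a}\|g\|_{s,b},\qquad\|\nabla f\|_{s,a-1}\lesssim\|f\|_{s+1,a}.
\end{equation}
For $0<s\le a$ and $n=n(a)$ we also have
\begin{equation}\label{eq:global}
\|f\|_{s,a}\sim M_a(f)+Z_{s,a}(f),\qquad Z_{s,a}(f):=\sup_{\z\ne0}\|\z\|^{-s}\big\|\rho_{\|\z\|}^{s-a}\,\delta_\z^{2n}f\big\|_\infty .
\end{equation}
Indeed, both sides control the same differences when $\|\z\|$ is small compared with $\rho(\x)$. For $\|\z\|\gtrsim\rho(\x)$, \eqref{eq:adm} gives $|\delta_\z^{2n}f(\x)|\lesssim M_a(f)\|\z\|^a$. In particular, $\|f\|_{\beta,\beta}\sim\|f\|_{\LZ}$. For $\beta>2$, condition \cV{\beta} means that $\|V\|_{\beta-2,-2}<\infty$.

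\begin{lemma}\label{lem:lap}
If $2<s\le a$ and \cR{a} holds, then $\|\Delta_kf\|_{s-2,a-2}\lesssim\|f\|_{s,a}$.
\end{lemma}

\begin{proof}
Let $\|f\|_{s,a}=1$. By \eqref{eq:alg}, $\|\nabla^jf\|_{s-2,a-j}\lesssim1$ for $j=0,1,2$. This takes care of $\Delta f$. Fix $\x$ and a root $\alpha$ with $k(\alpha)>0$. Put $r=c_0\rho(\x)/10$ and $|g|_*=\|g(\x+r\,\cdot\,)\|_{\Lambda^{s-2}(U)}$. We must show that $|D_\alpha f|_*\lesssim\rho(\x)^{a-2}$.

If $|\ax|\le4r$, each contraction $A_\tau$ maps $B(\x,r)$ into $B(\x,c_0\rho(\x))$, and the integral formula in \eqref{eq:Da} gives the bound. Let $|\ax|>4r$. Then $|\langle\alpha,\cdot\rangle^{-j}|_*\lesssim|\ax|^{-j}\lesssim\rho(\x)^{-j}$, which settles the terms of \eqref{eq:Da} containing $\partial_\alpha f$ and $f$. For the last term, \eqref{eq:global} and \eqref{eq:slow} give $|f\circ\sigma_\alpha|_*\lesssim\rho_r(\sigma_\alpha\x)^a$, and we apply \eqref{eq:refl}.
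\end{proof}

\begin{lemma}\label{lem:weight}
Assume \cR{a} and let $r=\sqrt t$. Then
\begin{equation}\label{eq:weight}
H_t\rho_r^a+J_t^0\rho_r^a\lesssim\rho_r^a .
\end{equation}
If moreover $a\ge1/2$ and $j\ge1$, then
\begin{equation}\label{eq:half}
|t^j\partial_t^jH_tf|\lesssim\|f\|_{1/2,a}\,r^{1/2}\rho_r^{a-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in\{0,1/2\}$ and $g\in C^2$. We claim that
\begin{equation}\label{eq:claim}
|g|\lesssim\rho_r^a,\quad r|\nabla g|+r^2|\nabla^2g|\lesssim r^s\rho_r^{a-s}\qquad\Longrightarrow\qquad r^2|\Delta_kg|\lesssim r^s\rho_r^{a-s}.
\end{equation}
If $\sqrt2|\ax|\le c_0\rho_r(\x)$, we estimate $D_\alpha g(\x)$ by the integral in \eqref{eq:Da} and by \eqref{eq:slow}. Otherwise the first formula in \eqref{eq:Da} and \eqref{eq:refl} give $r^2|D_\alpha g|\lesssim r|\nabla g|+r^2\rho_r^{a-2}$ at $\x$. This proves \eqref{eq:claim}.

Let $g$ be a Euclidean mollification of $\rho_r^a$ at scale $r$. Then $g\sim\rho_r^a$, and \eqref{eq:claim} with $s=0$ gives $|\Delta_kg|\lesssim g/t$. Since $H_\tau g=g+\int_0^\tau H_u\Delta_kg\,du$, Gronwall's inequality yields $H_tg\lesssim g$. Thus $H_\tau\rho^a\lesssim\rho^a+\tau^{a/2}$ for all $\tau>0$, and \eqref{eq:weight} follows.

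Now let $\|f\|_{1/2,a}=1$, and let $g$ be a mollification of $f$ at scale $r$. For $\|\x-\y\|\le r$ we have $|f(\y)-f(\x)|\lesssim r^{1/2}\rho_r(\x)^{a-1/2}$. So $f-g$ obeys the same bound, and \eqref{eq:claim} applies to $g$ with $s=1/2$. By \eqref{eq:der},
\[
|t^j\partial_t^jH_tf|\lesssim H_{2t}\big(|f-g|+t|\Delta_kg|\big),
\]
and \eqref{eq:weight}, with $a-1/2$ in place of $a$, gives \eqref{eq:half}.
\end{proof}

\subsection{Equivalence of norms}
For $a>0$, $0\le s\le a$ and $n=n(a)$ put
\[
S^0_{s,a}(f)=\sup_{t>0}t^{n-s/2}\big\|\rho_{\sqrt t}^{s-a}\,\partial_t^nH_tf\big\|_\infty .
\]

\begin{lemma}\label{lem:free}
Let $0<s\le a$ and $(1+\|\cdot\|)^{-a}f\in L^\infty$.
\begin{enumerate}[\rm(a)]
\item We have $Z_a(f)\sim S_a^0(f)$.
\item If \cR{a} holds, then $Z_{s,a}(f)\lesssim S^0_{s,a}(f)$.
\item If \cR{a} holds and $s=2j+1/2$ with $j\in\mathbb N_0$, then $S^0_{s,a}(f)\lesssim\|f\|_{s,a}$.
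\end{enumerate}
\end{lemma}

Part (a) does not involve $V$. It extends \cite[Theorem 1.7]{HL1} to all orders; for bounded $f$ see \cite{DzHL}.

\begin{proof}
(b) Let $S^0_{s,a}(f)=1$, $r=\sqrt t$, and
\[
u_t=\sum_{j<n}\frac{(-t)^j}{j!}\partial_t^jH_tf,\qquad\text{so that}\qquad\partial_tu_t=\frac{(-t)^{n-1}}{(n-1)!}\partial_t^nH_tf .
\]
As $t\to0$, we have $u_t\to f$ in $\E$. By \eqref{eq:der}, $|\nabla^{2n}u_t(\x)|\le C_ft^{-n}(1+\|\x\|+r)^a$, which tends to $0$ as $t\to\infty$. Writing $H_\tau=H_{\tau/2}H_{\tau/2}$ and using \eqref{eq:der} and \eqref{eq:weight}, we get $|\nabla^{2n}\partial_\tau^nH_\tau f|\lesssim\tau^{s/2-2n}\rho_{\sqrt\tau}^{a-s}$. Since $a<2n$, it follows that
\[
|f-u_t|+r^{2n}|\nabla^{2n}u_t|\lesssim\int_0^t\tau^{s/2}\rho_{\sqrt\tau}^{a-s}\frac{d\tau}\tau+t^n\int_t^\infty\tau^{s/2-n}\rho_{\sqrt\tau}^{a-s}\frac{d\tau}\tau\lesssim r^s\rho_r^{a-s}.
\]
Taking $r=\|\z\|$ and using \eqref{eq:slow}, we obtain the required bound for $\delta_\z^{2n}f$.

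(a) For $s=a$ the above argument does not use \cR{a}, so $Z_a(f)\lesssim S^0_a(f)$. Conversely, let $Z_a(f)=1$. Take $\phi\in C_c^\infty$ with $\int\phi\,d\z=1$, and put $f_r=f-\int\delta_{r\z}^{2n}f\,\phi(\z)\,d\z$. Then $\|f-f_r\|_\infty\lesssim r^a$. Also $f_r$ is the Euclidean convolution $\zeta_r*f$, where $\zeta_r=r^{-N}\zeta(\cdot/r)$ and $\zeta\in C_c^\infty$ is fixed. The identity
\[
f_r-f_{2r}=\zeta_r*(f-f_{2r})-\zeta_{2r}*(f-f_r)
\]
gives $\|\nabla^{2n}(f_r-f_{2r})\|_\infty\lesssim r^{a-2n}$. By the growth assumption, $\nabla^{2n}f_r\to0$ pointwise as $r\to\infty$. Summing over dyadic scales, we find $\|\nabla^{2n}f_r\|_\infty\lesssim r^{a-2n}$. With $r=\sqrt t$, \eqref{eq:powers} now gives
\[
\|\partial_t^nH_tf\|_\infty\lesssim t^{-n}\|f-f_r\|_\infty+\|\Delta_k^nf_r\|_\infty\lesssim t^{a/2-n}.
\]

(c) Applying Lemma \ref{lem:lap} $j$ times, we get $\|\Delta_k^jf\|_{1/2,a-2j}\lesssim\|f\|_{s,a}$. Since $j<n$, it remains to apply \eqref{eq:half} to $\partial_t^nH_tf=\partial_t^{n-j}H_t\Delta_k^jf$.
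\end{proof}

\section{Estimates for resolvents and potential operators}\label{sec:pot}

Throughout this section $r=\sqrt t$. By Lemma \ref{lem:mono}, estimate \eqref{eq:weight} is available for $a\le2$.

\begin{lemma}\label{lem:first}
Assume \cV{\gamma}, where $0<\gamma<2$. Then
\[
\|tJ_t(V\rho_r^\gamma)\|_\infty\lesssim r^\gamma,\qquad\|Q_tf-Q_t^0f\|_\infty\lesssim r^\gamma\|\rho_r^{-\gamma}f\|_\infty .
\]
\end{lemma}

\begin{proof}
We have $V\rho_r^\gamma\le4(r^\gamma V+W)$, where $W=V\rho^\gamma\mathbf 1_{\{\rho>r\}}$. The first term is handled by $tJ_tV\le1$. Let $B$ be a ball of radius $u\le cr$, where $c$ is a small constant. If $B$ contains a point $\y$ with $\rho(\y)>r$, then
\[
\av_BW\lesssim\rho(\y)^\gamma u^{-2}\Phi(\y,2u)\lesssim u^{\gamma-2}.
\]
Otherwise $W=0$ on $B$. By \eqref{eq:avg}, $\|H_sW\|_\infty\lesssim\min(s,t)^{\gamma/2-1}$. Hence
$tJ_tW\le\int_0^\infty e^{-s/t}H_sW\,ds\lesssim r^\gamma$.
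The second estimate follows from the first and \eqref{eq:weight}, because $Q_tf-Q_t^0f=tJ_t(VJ_t^0f)$.
\end{proof}

At $\beta=2$ the potential is no longer an error term. The next lemma isolates its contribution.

\begin{lemma}\label{lem:second}
Assume \cV{1}. Then
\begin{equation}\label{eq:Vrho}
\av_{B(\x,u)}(V\rho^2)\lesssim\rho_u(\x)/u,\qquad\x\in\RN,\ u>0.
\end{equation}
If $M_2(f)+\min\{S_2(f),S_2^0(f)\}\lesssim1$, then $Vf\in\E$, $\|f\|_{1/2,2}\lesssim1$, and
\begin{equation}\label{eq:second}
\big\|Q_t^2f-(Q_t^0)^2f-tQ_t^0J_t^0(Vf)\big\|_\infty\lesssim t .
\end{equation}
\end{lemma}

\begin{proof}
For $u\le c\rho(\x)$ with $c$ small, \eqref{eq:Vrho} follows from \cV{1}. For larger $u$ we have $\rho\lesssim u$ on $B(\x,u)$. Cover this ball by balls $B_i=B(\y_i,c_0\rho(\y_i))$, $\y_i\in B(\x,u)$, such that the balls $\frac15B_i$ are disjoint. They lie in $B(\x,Cu)$, and $\int_{B_i}V\rho^2dw\lesssim w(B_i)$ by \eqref{eq:one}. Summing gives \eqref{eq:Vrho}, and hence $V\rho^2\in\E$.

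Apply \eqref{eq:avg} to $W=uV\rho^2/\rho_u$, and use $\rho_u(\y)\lesssim\rho_u(\x)(1+\|\x-\y\|/u)$. We get $H_{u^2}(V\rho^2)\lesssim\rho_u/u$. Integration in time gives $tJ_t^0(V\rho^2)\lesssim r\rho_r$. Consequently,
\begin{equation}\label{eq:crude}
|tJ_t^0(Vf)|\lesssim r\rho_r,\qquad|Q_tf-Q_t^0f|\lesssim tJ_t\big(V(\rho^2+t)\big)\lesssim r\rho_r .
\end{equation}
Suppose that $S_2(f)\lesssim1$. We argue as in Marchaud's inequality. By \eqref{eq:Fder},
\[
t^{-1}Q_tf=T^{-1}Q_Tf+\int_t^Tu^{-2}Q_u^2f\,du .
\]
Take $T\ge t$ with $T\sim\rho_r(\x)^2$. Then $|Q_Tf(\x)|\lesssim T$ by \eqref{eq:weight}, and \eqref{eq:res} gives $|Q_tf|\lesssim t\log(e\rho_r/r)\lesssim r\rho_r$. If instead $S_2^0(f)\lesssim1$, the same argument applies to $Q_t^0f$. In either case, by \eqref{eq:crude},
\begin{equation}\label{eq:both}
|Q_tf|+|Q_t^0f|\lesssim r\rho_r .
\end{equation}
Since $t^2\partial_t^2H_tf=tL_0(I+tL_0)H_tQ_t^0f$, estimates \eqref{eq:der} and \eqref{eq:weight} give $S^0_{1,2}(f)\lesssim1$. Lemma \ref{lem:free}(b) then yields $\|f\|_{1/2,2}\lesssim\|f\|_{1,2}\lesssim1$.

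Put $F=Q_t^0f+tJ_t^0(Vf)$. Applying \eqref{eq:pert} to $f$ and to $Vf$, we find
\[
tJ_t(VF)=tJ_t(Vf)-(J_t^0-J_t)f+t(J_t^0-J_t)(Vf)=F-Q_tf .
\]
By \eqref{eq:crude} and \eqref{eq:both}, $|F|+|Q_tf|\lesssim r\rho_r$. Lemma \ref{lem:first} with $\gamma=1$ therefore gives
\[
\|F-Q_tf\|_\infty+\|(Q_t-Q_t^0)Q_tf\|_\infty\lesssim t .
\]
Hence $\|Q_t^2f-Q_t^0F\|_\infty\lesssim t$, which is \eqref{eq:second}.
\end{proof}

For $g\in\E$ let $[g]$ be the supremum of $|\av_B(g\psi)|$ over all balls $B$ and all atoms $\psi$ on $B$.

\begin{lemma}\label{lem:atoms}
We have $\sup_t\|Q_t^0J_t^0g\|_\infty\lesssim[g]$. The reverse inequality holds if $g$ has compact support.
\end{lemma}

\begin{proof}
We have $Q_t^0J_t^0=\int_0^\infty e^{-s}\,tsL_0H_{ts}\,ds$ and $tL_0H_t=(I+tL_0)^2H_tQ_t^0J_t^0$. So we may replace $Q_t^0J_t^0$ by $t\partial_tH_t$.

Let $[g]=1$, fix $\x$ and $t$, and put $g_r(\y)=\int g\chi_{\y,r}\,dw$. If $\|\y-\y'\|\le r$, then $w(B(\y,r))(\chi_{\y,r}-\chi_{\y',r})$ is a bounded multiple of an atom on $B(\y,2r)$. Chaining gives $|g_r(\y)-g_r(\x)|\lesssim1+\|\x-\y\|/r$. Take a smooth partition of unity $\{\pi_i\}$ subordinate to balls $B_i=B(\y_i,r)$ of bounded overlap, with $|\nabla^l\pi_i|\lesssim r^{-l}$. Put
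\[
b_i=\pi_i\,t\partial_th_t(\x,\cdot),\qquad\nu_i=\int b_i\,dw,\qquad\lambda_i=\Big(1+\frac{\|\x-\y_i\|}r\Big)^{-2}\mathcal G_{Ct}(\x,\y_i),
\]
with $C$ large. By \eqref{eq:heat} and \eqref{eq:der}, $|\nu_i|\lesssim\lambda_iw(B_i)$, and $b_i-\nu_i\chi_{\y_i,r}$ is $O(\lambda_i)$ times an atom on $B_i$. Since $\sum_i\nu_i=0$,
\begin{align*}
|t\partial_tH_tg(\x)|&\le\sum_i\Big|\int g\,(b_i-\nu_i\chi_{\y_i,r})\,dw\Big|+\sum_i|\nu_i|\,|g_r(\y_i)-g_r(\x)|\\
&\lesssim\sum_i\mathcal G_{Ct}(\x,\y_i)\,w(B_i)\lesssim1 .
\end{align*}

Conversely, let $g$ have compact support and $\|\tau\partial_\tau H_\tau g\|_\infty\le1$ for all $\tau$. By \eqref{eq:der}, $\|\nabla\partial_\tau H_\tau g\|_\infty\lesssim\tau^{-3/2}$, and $\nabla H_\tau g\to0$ as $\tau\to\infty$. So $\|\nabla H_tg\|_\infty\lesssim1/r$. Let $\psi$ be an atom on a ball $B$ of radius $r$, and put $v(\tau)=\int\psi H_\tau g\,dw$. Then $t|v'(t)|\lesssim w(B)$, and $|v(t)|\lesssim w(B)$ by the cancellation of $\psi$. The function $\Delta_k\psi$ is $O(1/t)$ and is supported in the orbit of $B$, so
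\[
|v''(\tau)|=\Big|\int\Delta_k\psi\;\partial_\tau H_\tau g\,dw\Big|\lesssim\frac{w(B)}{t\tau}.
\]
Thus $v(0)=v(t)-tv'(t)+\int_0^t\tau v''(\tau)\,d\tau$ is $O(w(B))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The last assertion of the theorem follows from Lemma \ref{lem:mono} and the $G$-invariance of $dw$. Clearly (a) implies (b), and (b) implies the testing condition
\[
\cT{\beta}\qquad S_\beta(\varphi_\x)\lesssim m(\x)^\beta\quad\text{for all }\x\in\RN .
\]
It remains to prove that (c) implies (a), and that \cT{\beta} implies (c).

Note that \cT{\beta} implies \cT{\gamma} for $0<\gamma<\beta$. Indeed, since $\|\varphi_\x\|_\infty\le1$,
\[
\|\partial_t^nK_t\varphi_\x\|_\infty\lesssim t^{-n}\min\{1,(tm(\x)^2)^{\beta/2}\}\le m(\x)^\gamma t^{\gamma/2-n},
\]
and we integrate $n(\beta)-n(\gamma)$ times from infinity.

\subsection{Case $0<\beta<2$}
Assume \cV{\beta}. By Lemma \ref{lem:first}, $\|Q_tf-Q_t^0f\|_\infty\lesssim t^{\beta/2}M_\beta(f)$. Then \eqref{eq:res} and Lemma \ref{lem:free}(a) give $M_\beta+S_\beta\sim M_\beta+S^0_\beta\sim M_\beta+Z_\beta$, which is (a).

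If \cT{\beta} holds, then \cV{\beta} follows from the next lemma with $f=\rho(\x)^\beta\varphi_\x$.

\begin{lemma}\label{lem:nec}
Let $0<\beta<2$. Suppose that for every $\x$ there is a bounded $f\ge0$ with $f\ge\rho(\x)^\beta$ on $B_\x$ and $S_\beta(f)+Z_\beta(f)\lesssim1$. Then \cV{\beta} holds.
\end{lemma}

\begin{proof}
Let $t=r^2$. By \eqref{eq:res} and Lemma \ref{lem:free}(a), $\|Q_tf\|_\infty+\|Q_t^0f\|_\infty\lesssim r^\beta$. If $r\le c\rho(\x)$ with $c$ small, then $J_tf=f-Q_tf\ge\rho(\x)^\beta/2$ on $B(\x,r)$. By \eqref{eq:pert} and \eqref{eq:lower}, on this ball
\[
r^\beta\gtrsim Q_tf-Q_t^0f=tJ_t^0(VJ_tf)\gtrsim\rho(\x)^\beta\Phi(\x,r).\qedhere
\]
\end{proof}

\subsection{Case $\beta=2$}
Assume \cV{2}. Then \cV{1} and \cV{3/2} hold. Let $f$ have norm one in either of the two spaces. By Lemma \ref{lem:free}(a), Lemma \ref{lem:second} applies to $f$. We claim that $[Vf]\lesssim1$.

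Let $\psi$ be an atom on $B=B(\x,r)$, and let $c$ be a small constant. If $r>c\rho(\x)$, the bound follows from \eqref{eq:Vrho}. If $r\le c\rho(\x)$, we use \cV{2}, the estimate $\|f\|_{1/2,2}\lesssim1$ and \cV{3/2}:
\[
|\av_B(Vf\psi)|\lesssim|f(\x)|\,|\av_B(V\psi)|+\av_B\big(V|f-f(\x)|\big)\lesssim1+(rm(\x))^{-3/2}\Phi(\x,r)\lesssim1 .
\]
This proves the claim. Lemma \ref{lem:atoms} and \eqref{eq:second} now give $\|Q_t^2f-(Q_t^0)^2f\|_\infty\lesssim t$. Hence both $S_2(f)$ and $S_2^0(f)\sim Z_2(f)$ are $\lesssim1$, which proves (a).

Conversely, assume \cT{2}. Then \cT{1} holds, and hence so does \cV{1}. The function $f=\rho(\x)^2\varphi_\x$ satisfies $M_2(f)+S_2(f)+S_2^0(f)\lesssim1$. By \eqref{eq:second}, \eqref{eq:res} and Lemma \ref{lem:atoms}, $[Vf]\lesssim1$. Since $f=\rho(\x)^2$ on $B_\x$, this gives \cV{2}.

\subsection{Case $\beta>2$: sufficiency}
We argue by induction, assuming that the equivalence of (a), (c) and the testing condition is known for $\beta-2$. Assume \cV{\beta} and \cR{\beta}. By Lemma \ref{lem:mono} and the induction hypothesis,
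\begin{equation}\label{eq:ind}
\|g\|_{\beta-2,\beta-2}\sim M_{\beta-2}(g)+S_{\beta-2}(g).
\end{equation}
Since $n(\beta-2)=n(\beta)-1$, we have $S_\beta(f)=S_{\beta-2}(Lf)$ for $f\in\mathcal D(L)$.

Let $\|f\|_{\beta,\beta}=1$. By Lemma \ref{lem:lap} and \eqref{eq:alg}, $\|\Delta_kf\|_{\beta-2,\beta-2}+\|Vf\|_{\beta-2,\beta-2}\lesssim1$. By Lemma \ref{lem:pert}, $f\in\mathcal D(L)$ and $Lf=-\Delta_kf+Vf$. So \eqref{eq:ind} gives $S_\beta(f)\lesssim1$.

Now let $M_\beta(f)+S_\beta(f)=1$. Then $f\in\mathcal D(L)$, and \eqref{eq:taylor} with $t=0$, together with \eqref{eq:weight}, gives $|Lf|\lesssim T^{-1}\rho_{\sqrt T}^\beta$ for every $T>0$. Taking $T\sim\rho(\x)^2$, we get $M_{\beta-2}(Lf)\lesssim1$. By \eqref{eq:ind}, $\|Lf\|_{\beta-2,\beta-2}\lesssim1$. Put
\[
F=L_0f=Lf-Vf .
\]
Then $S^0_{s+2,\beta}(f)=S^0_{s,\beta-2}(F)$ for $0\le s\le\beta-2$. So Lemma \ref{lem:free}(b) and \eqref{eq:global} give
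\begin{equation}\label{eq:boot}
\|f\|_{s+2,\beta}\lesssim1+S^0_{s,\beta-2}(F).
\end{equation}
Since $M_{\beta-2}(F)\lesssim1$, estimates \eqref{eq:der} and \eqref{eq:weight} give $S^0_{0,\beta-2}(F)\lesssim1$. Thus $\|f\|_{2,\beta}\lesssim1$.

Let $s_j=\min(2j+1/2,\beta-2)$, and suppose that $\|f\|_{s_j,\beta}\lesssim1$; this is true for $j=0$. By \eqref{eq:alg} and \cV{\beta}, $\|F\|_{s_j,\beta-2}\lesssim1$. By part (a) or (c) of Lemma \ref{lem:free}, $S^0_{s_j,\beta-2}(F)\lesssim1$. Hence \eqref{eq:boot} gives $\|f\|_{s_j+2,\beta}\lesssim1$. Since $s_{j+1}\le s_j+2$, the step can be repeated. After finitely many steps $s_j=\beta-2$, and we obtain $\|f\|_{\beta,\beta}\lesssim1$. This proves (a).

\subsection{Case $\beta>2$: necessity}
Assume \cT{\beta}. For $\y\in\RN$ let $f=\rho(\y)^\beta\varphi_\y$. Then $S_\beta(f)+S_\beta^0(f)\lesssim1$ and $Lf=-\Delta_kf+Vf$.

\smallskip
\textbf{Step 1: the size of $V$.}
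By \eqref{eq:taylor} with $t=0$ and $T=\rho(\y)^2$, we have $\|Lf\|_\infty\lesssim\rho(\y)^{\beta-2}$. By \eqref{eq:powers}, the same bound holds for $\Delta_kf$, and hence for $Vf$. Since $\rho\sim\rho(\y)$ on the support of $f$, we get $M_{\beta-2}(Vf)\lesssim1$.

\smallskip
\textbf{Step 2: condition \cR{\beta}.}
Fix $\x$ and $\alpha$ with $k(\alpha)>0$. Take $\y=\sigma_\alpha\x$, and put
\[
r=\rho(\x),\qquad B=B(\x,r),\qquad\lambda=\|\x-\y\|,\qquad A=\rho(\y)^\beta/\lambda^2 .
\]
If $\rho(\y)<8C_0r$, the inequality in \cR{\beta} is trivial. So let $\rho(\y)\ge8C_0r$. It suffices to show that $A\lesssim r^{\beta-2}$. By \eqref{eq:adm}, $\lambda\ge c_0\rho(\y)\ge4r$. Hence $\sigma_\alpha B\subset B_\y$, and $B$ is at distance at least $\lambda/4$ from the support of $f$. By \eqref{eq:Da},
\begin{equation}\label{eq:copy}
\Delta_kf(\z)=\sum_{\alpha'\in R}k(\alpha')\frac{f(\sigma_{\alpha'}\z)}{\langle\alpha',\z\rangle^2}\ge cA,\qquad\z\in B,
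\end{equation}
where we kept only the term $\alpha'=\alpha$.

On the other hand, \eqref{eq:avg} with $W=1$ gives $0\le K_\tau f\le H_\tau f\lesssim A\tau$ on $B$, for all $\tau>0$. For $i\ge1$ we have $J_T^i=\frac1{(i-1)!}\int_0^\infty s^{i-1}e^{-s}K_{Ts}\,ds$. As $f=0$ on $B$, it follows that
\[
|Q_T^jf|+|(Q_T^0)^jf|\lesssim AT\quad\text{on }B,\qquad1\le j<n .
\]
Let $t=r^2$ and $T=t/\varepsilon$, where $0<\varepsilon<1$. We compare \eqref{eq:taylor} at $t$ and at $0$, both for $L$ and for $L_0$. On $B$ we have $LJ_tf=-t^{-1}J_tf$, $L_0J_t^0f=-t^{-1}J_t^0f$ and $Lf=L_0f=-\Delta_kf$. Thus, with constants independent of $\varepsilon$,
\begin{equation}\label{eq:flat}
|t^{-1}J_tf-\Delta_kf|+|t^{-1}J_t^0f-\Delta_kf|\le C\eta\quad\text{on }B,\qquad\eta:=\varepsilon A+(t/\varepsilon)^{\beta/2-1}.
\end{equation}
By \eqref{eq:copy} and \eqref{eq:flat}, $J_tf\ge t(cA-C\eta)_+$ on $B$. Using \eqref{eq:flat}, \eqref{eq:pert} and \eqref{eq:lower}, we get on $B$
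\[
C\eta\ge t^{-1}(J_t^0f-J_tf)=J_t^0(VJ_tf)\gtrsim\Phi(\x,r)\,(cA-C\eta)_+ .
\]
Here $\Phi(\x,r)=1$ by \eqref{eq:one}. Therefore $A\lesssim\eta$. Fixing $\varepsilon$ small enough, we absorb the term $\varepsilon A$ and conclude that $A\lesssim r^{\beta-2}$.

\smallskip
\textbf{Step 3: condition \cV{\beta}.}
Let $\y$ be arbitrary again. By Step 2 and Lemma \ref{lem:lap}, $\|\Delta_kf\|_{\beta-2,\beta-2}\lesssim1$. Together with Step 1 this gives $M_{\beta-2}(Lf)\lesssim1$. Also $S_{\beta-2}(Lf)=S_\beta(f)\lesssim1$. Since \cT{\beta-2} holds, the induction hypothesis yields \eqref{eq:ind}. Hence
\[
\|Vf\|_{\beta-2,\beta-2}=\|Lf+\Delta_kf\|_{\beta-2,\beta-2}\lesssim1 .
\]
As $f=\rho(\y)^\beta$ on $B_\y$, this gives \cV{\beta}. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Proofs of Theorem \ref{thm:RH} and Corollary \ref{cor:ex}}\label{sec:RH}

The seminorms $Z_\beta$ and $S_\beta$ are lower semicontinuous with respect to convergence in $M_\beta$. So $\LZ$ and $\LS$ are Banach spaces, and by the closed graph theorem any inclusion between them is continuous.

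\begin{proof}[Proof of Theorem \ref{thm:RH}]
We use two known facts about reverse H\"older potentials (see \cite{Hejna} or \cite[Section 3]{HL1}). The measure $V\,dw$ is doubling, and for some $\theta<1$
\begin{equation}\label{eq:sub}
\rho(\y)\lesssim\rho(\x)\big(1+m(\x)\|\x-\y\|\big)^\theta .
\end{equation}
Theorem \ref{thm:main} applies with the exponent $\gamma=2-\NN/q$, so $\|Q_t\varphi_\x\|_\infty\lesssim(\sqrt t\,m(\x))^\gamma$. Hence there is $0<c_1\le c_0/4$ such that, with $t_\x=(c_1\rho(\x))^2$,
\begin{equation}\label{eq:survive}
J_{t_\x}1\ge J_{t_\x}\varphi_\x\ge1/2\quad\text{on }B_\x .
\end{equation}
By doubling and \eqref{eq:one}, $\Phi(\x,\sqrt{t_\x})\gtrsim1$. Since $1-J_t1=tJ_t^0(VJ_t1)$, estimates \eqref{eq:lower} and \eqref{eq:survive} give a constant $c_2>0$ such that $J_{t_\x}1\le1-2c_2$ on $B(\x,\sqrt{t_\x})$.

(a) For $0<\tau\le\varepsilon\le1$ put
\[
\varrho(\x)=\sup_\y\big(\rho(\y)-\varepsilon\|\x-\y\|\big)+\tau(1+\|\x\|).
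\]
By \eqref{eq:sub}, $\rho\le\varrho\le C_\varepsilon\rho+\tau(1+\|\cdot\|)$, and $\varrho$ is $2\varepsilon$-Lipschitz. Let $t=t_\x$ and $\z\in B(\x,\sqrt t)$. Then $\sqrt t\lesssim\varrho(\z)$, and since $\beta<2$,
\[
\varrho(\y)^\beta\le\varrho(\z)^\beta\big(1+C\varepsilon(1+\|\y-\z\|^2/t)\big)\quad\text{for all }\y .
\]
By \eqref{eq:avg} with $W=1$, we get $J_t\varrho^\beta(\z)\le(1-2c_2+C'\varepsilon)\varrho(\z)^\beta$. Fix $\varepsilon$ with $C'\varepsilon\le c_2$. The number $\kappa=\|\varrho^{-\beta}f\|_\infty$ is finite, and on $B(\x,\sqrt t)$
\[
|f|\le|Q_tf|+J_t|f|\le\big(CS_\beta(f)+(1-c_2)\kappa\big)\varrho^\beta .
\]
Countably many such balls cover $\RN$, so $\kappa\le CS_\beta(f)/c_2$. Letting $\tau\to0$ proves (a).

(b) If $\LZ\subset\LS$, then \cV{\beta} holds by Theorem \ref{thm:main}. Suppose that $\LS\subset\LZ$, and put $f=2\rho(\x)^\beta J_{t_\x}\varphi_\x$. Since $Q_tJ_s=(t/s)J_tQ_s$,
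\[
\|Q_tf\|_\infty\lesssim\rho(\x)^\beta\min(1,t/t_\x)\lesssim t^{\beta/2}.
\]
Thus $S_\beta(f)\lesssim1$. By (a), $M_\beta(f)\lesssim1$, and the inclusion gives $Z_\beta(f)\lesssim1$. In view of \eqref{eq:survive}, Lemma \ref{lem:nec} yields \cV{\beta}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(a) By \eqref{eq:RHscale} and Theorem \ref{thm:main}, each $\mathcal I(V)$ contains $(0,2-\NN/q]$. Let $V(\x)=\|\x\|^{-b}$ with $0<b<\NN/q$. For $0<s<\NN$ we have $\av_{B(\x,r)}\|\cdot\|^{-s}\sim(\|\x\|+r)^{-s}$. This is clear if $\|\x\|\ge2r$; otherwise we compare with $B(0,3r)$ and use the homogeneity of $dw$. Hence $V\in{\rm RH}^q(dw)$. Since $\Phi(0,r)=Cr^{2-b}$, Lemma \ref{lem:mono} shows that \cV{\beta} fails for all $\beta>2-b$. Now let $b\to\NN/q$.

(b) We have $r^2\le\Phi(\x,r)\lesssim r^2\log(e+1/r)$, so $\rho\sim1$. The same two cases as in (a) show that $\log\|\x\|$ has bounded mean oscillation with respect to $dw$. So does $V$, which is a Lipschitz function of $\log\|\x\|$. This gives \cV{2}. As $V$ is unbounded near the origin, \cV{\beta} fails for $\beta>2$.

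(c) Every ball $B$ contains a ball of comparable radius whose double misses the reflecting hyperplanes. There the density of $w$ is comparable to a constant. By the equivalence of norms on polynomials of bounded degree, $\sup_BV\lesssim\av_BV$. In particular, $V$ is admissible. By \eqref{eq:one}, the polynomials $\rho(\x)^2V(\x+\rho(\x)\,\cdot\,)$ are uniformly bounded on $U$, hence bounded in every $\Lambda^s(U)$. So every nonzero polynomial $V\ge0$ satisfies \cV{\beta} for all $\beta$, and only \cR{\beta} has to be checked. Under the assumptions of (c) it is automatic.

(d) Here $\Phi(\x,r)\sim r^2(|x_1|+r)^{2\ell}$, so $m(\x)\sim(1+|x_1|)^\ell$. Condition \cR{\beta} reads
\[
\Big(\frac{1+|x_1|}{1+|x_2|}\Big)^{\ell\beta}\lesssim\big(1+(1+|x_1|)^\ell|x_1-x_2|\big)^2 .
\]
Taking $x_2=0$ and $x_1\to\infty$ shows that $\ell\beta\le2\ell+2$ is necessary. It is also sufficient. The inequality is trivial if $1+|x_1|\le2(1+|x_2|)$, and otherwise $|x_1-x_2|\ge(1+|x_1|)/2$.
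\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} B. Amri and A. Hammi, \emph{Dunkl--Schr\"odinger operators}, Complex Anal. Oper. Theory 13 (2019), 1033--1058.

\bibitem{ADzH} J.-Ph. Anker, J. Dziuba\'nski and A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418.

\bibitem{DT2} M. De Le\'on-Contreras and J. L. Torrea, \emph{Fractional powers of the parabolic Hermite operator. Regularity properties}, arXiv:1708.02788.

\bibitem{DT} M. De Le\'on-Contreras and J. L. Torrea, \emph{Lipschitz spaces adapted to Schr\"odinger operators and regularity properties}, Rev. Mat. Complut. 34 (2021), 357--388.

\bibitem{Dunkl} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{DzH1} J. Dziuba\'nski and A. Hejna, \emph{Remark on atomic decompositions for the Hardy space $H^1$ in the rational Dunkl setting}, Studia Math. 251 (2020), 89--110.

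\bibitem{DzH2} J. Dziuba\'nski and A. Hejna, \emph{On Dunkl Schr\"odinger semigroups with Green bounded potentials}, arXiv:2204.03443.

\bibitem{DzHL} J. Dziuba\'nski and A. Hejna, \emph{On Lipschitz spaces in the Dunkl setting -- semigroup approach}, arXiv:2408.12399.

\bibitem{Hejna} A. Hejna, \emph{Schr\"odinger operators with reverse H\"older class potentials in the Dunkl setting and their Hardy spaces}, J. Fourier Anal. Appl. 27 (2021).

\bibitem{HL1} A. Hejna-\L y\.zwa, \emph{On Lipschitz spaces, semigroup transference, and heat kernel derivative estimates in Dunkl--Schr\"odinger analysis}, arXiv:2608.27714.

\bibitem{HL2} A. Hejna-\L y\.zwa, \emph{Lipschitz--Zygmund spaces for one-dimensional Schr\"odinger operators: critical scales and sharp potential conditions}, arXiv:2612.00308.

\bibitem{HHH} Q. Hong, X. Hou and G. Hu, \emph{Lipschitz spaces adapted to Schr\"odinger operators on the Heisenberg group}, arXiv:2608.08376.

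\bibitem{Kato} T. Kato, \emph{$L^p$-theory of Schr\"odinger operators with a singular potential}, in: Aspects of Positivity in Functional Analysis, North-Holland, Amsterdam, 1986, 63--78.

\bibitem{Komatsu} H. Komatsu, \emph{Fractional powers of operators. II. Interpolation spaces}, Pacific J. Math. 21 (1967), 89--111.

\bibitem{Rosler} M. R\"osler, \emph{A positive radial product formula for the Dunkl kernel}, Trans. Amer. Math. Soc. 355 (2003), 2413--2438.

\bibitem{Shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier (Grenoble) 45 (1995), 513--546.

\bibitem{ST} P. R. Stinga and J. L. Torrea, \emph{Regularity theory for the fractional harmonic oscillator}, J. Funct. Anal. 260 (2011), 3097--3131.

\bibitem{Taibleson} M. H. Taibleson, \emph{On the theory of Lipschitz spaces of distributions on Euclidean $n$-space. I}, J. Math. Mech. 13 (1964), 407--479.

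\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
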